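\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\set}[2]{\left\{ #1 \ \middle| \ #2 \right\}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Automatic sequences and triangular maps]{Automatic sequences, generalised polynomials, and triangular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

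\begin{abstract}
We give a short proof that every automatic sequence given by a generalised polynomial is ultimately periodic. This contains the theorem of Byszewski and Konieczny that such a sequence is periodic outside a set of polylogarithmic growth, and recovers its later strengthening by Konieczny.

The proof uses linear algebra and compactness in a group of triangular polynomial maps. It assumes no earlier result on generalised polynomials or nilmanifolds.
\end{abstract}

\maketitle

\section*{Introduction}

A sequence is automatic if a finite automaton can compute its terms from the digits of their indices. It is a generalised polynomial if it has a formula built from real polynomials by sums, products and integer parts. Both classes contain the \emph{ultimately periodic} sequences, those which are periodic from some point on. Motivated by a result of Allouche and Shallit on $\floor{\alpha n+\beta}$ \cite[Theorem 6.2]{AS-regular}, Byszewski and Konieczny conjectured that the two classes have nothing else in common. Their main theorem \cite[Theorem C]{BK16} reads as follows.

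\begin{alphatheorem}[Byszewski--Konieczny]\label{thm:BK}
Every automatic generalised polynomial sequence agrees with a periodic sequence outside a set $Z$ which satisfies, for some constant $C$,
\[
\sup_M |Z\cap[M,M+N)|=O(\log^C N)\qquad\text{as } N\to\infty.
\]
\end{alphatheorem}

The original proof begins with the Bergelson--Leibman representation of generalised polynomials on nilmanifolds \cite{BL}. Ergodic theory then gives periodicity outside a set of density zero. A structure theorem for automatic sets shows that this set either has polylogarithmic growth or contains a shifted finite sums configuration. The latter is excluded by a long argument involving Mal'cev coordinates, Hindman's theorem and IP recurrence. The published version \cite{BK18,BK20} takes the same route.

Konieczny \cite{Kon} later proved that the powers of an integer $k\geq2$ do not form a generalised polynomial set, using Leibman's canonical form \cite{Lei12} and the algebra of ultrafilters. Combined with all of the above, this settled the conjecture. We know of no other proof of either result. The purpose of this note is to prove the stronger one directly.

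\begin{alphatheorem}[Konieczny]\label{thm:main}
Every automatic generalised polynomial sequence $f\colon\NN_0\to\RR$ is ultimately periodic.
\end{alphatheorem}

Theorem \ref{thm:BK} follows with $Z$ finite, as does its structural refinement \cite[Theorem 3.4]{BK16}. We do not separate a dense case from a sparse one, and we use no measures, IP sets or ultrafilters. Two applications of the pigeonhole principle reduce Theorem \ref{thm:main} to the following statement, in which automata no longer appear.

\begin{alphatheorem}\label{thm:rec}
Let $K\geq2$ and $r\geq0$ be integers, and let $h\colon\NN_0\to\RR$ be a finitely-valued generalised polynomial with $h(Kn+r)=h(n)$ for all $n\in\NN_0$. Then there is $q\in\NN$ such that, for each $N\in\NN$, every infinite arithmetic progression $J\subset q\NN$ contains an integer $m$ with
\[
h(n+m)=h(n),\qquad 1\leq n\leq N.
\]
\end{alphatheorem}

To prove it, we regard the integer parts in a formula for $h$ as the coordinates of a lattice point, so that $h$ is read off from the signs of finitely many polynomials. We iterate $n\mapsto Kn+r$ and pass to a recurrent limit. In the limit, each lattice point has approximate returns of two kinds, multiplicative and additive. The multiplicative returns preserve the signs by construction. Along both kinds, $n$ tends to infinity while the other variables converge to the same limit. At a suitable point the two kinds therefore see the sign of the same leading coefficient, and so the additive returns preserve the signs too.

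Several ideas come from the earlier proofs. Playing a coincidence in the kernel against recurrence along progressions is the method of \cite[Section 2]{BK16}, and separating $n$ from the bounded variables through a leading coefficient goes back to \cite[Lemma 4.6]{BK16}. Recurrence under multiplication by $k$, Zariski closures of the returns, and limits of sign conditions all appear in \cite{Kon}, which is the work closest to ours. The saving comes from using these ideas on $\ZZ^{d+1}$, where every map involved is polynomial, rather than on a fundamental domain, where the maps are only piecewise polynomial.

\section{Definitions}\label{sec:def}

\subsection*{Notation and generalities}
We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. A \emph{progression} with difference $Q\in\NN$ is a set $a+Q\NN_0$ with $a\in\NN$. The function $\sgn$ takes values in $\{-1,0,1\}$. Products and powers of maps are compositions.

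\emph{Generalised polynomials} are the members of the smallest ring of functions $\ZZ\to\RR$ which contains the real polynomials and contains $\floor{f}$ whenever it contains $f$. We use the same name for their restrictions to $\NN_0$. The class is closed under substitutions $n\mapsto an+b$ with $a,b\in\NN_0$.

\subsection*{Automatic sequences}
For $k\geq2$, the \emph{$k$-kernel} of $f\colon\NN_0\to\RR$ consists of the sequences $n\mapsto f(k^ln+s)$ with $l\geq0$ and $0\leq s<k^l$. A sequence is \emph{$k$-automatic} exactly when its $k$-kernel is finite \cite[Theorem 6.6.2]{AS}, and this may be taken as the definition. Such a sequence takes finitely many values. Altering $f(0)$ does not affect automaticity, so it is immaterial whether indices start at $0$ or at $1$.

\subsection*{Dynamical systems}
The only result we quote from dynamics is Birkhoff's recurrence theorem (see \cite[Chapter 1]{Fur}).

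\begin{theorem}[Birkhoff]\label{thm:Birkhoff}
Let $\sigma$ be a continuous self-map of a compact metric space. The closure of any forward orbit contains a point $\xi$ such that $\sigma^{s_j}\xi\to\xi$ for some sequence $s_j\to\infty$.
\end{theorem}

We also use two elementary facts about a torus. A nonempty closed subsemigroup is a subgroup. A descending chain of closed subgroups stabilises, since each strict inclusion lowers the dimension or, failing that, the number of components.

\section{Reduction to self-similar sequences}\label{sec:red}

We first dispose of the part of the argument which concerns automatic sequences.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:rec}]
Let the $k$-kernel of $f$ have $L$ elements. It suffices to show that $n\mapsto f(k^Ln+b)$ is ultimately periodic for each $0\leq b<k^L$. Put $b_i=b\bmod k^i$ and $f_i(n)=f(k^in+b_i)$, so that
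\[
f_j(n)=f_i\big(k^{j-i}n+(b_j-b_i)/k^i\big),\qquad 0\leq i<j\leq L.
\]
Two of $f_0,\dots,f_L$ coincide, so Theorem \ref{thm:rec} applies to some $h=f_i$ and supplies an integer $q$. We show that $h$ is periodic on $\NN$, which gives the same for $f_L$.

Fix a residue $c$ modulo $q$, and take $l$ with $k^l\geq q(L+1)$. The kernel of $h$ is contained in that of $f$. Hence there are $0\leq s<s'<k^l$, both congruent to $c$ modulo $q$, such that $h(k^ln+s)=h(k^ln+s')$ for all $n\in\NN_0$. Put $p_c=s'-s$.

Let $n\in\NN$ with $n\equiv c\pmod q$. The integers $m\in\NN$ with $n+m\equiv s\pmod{qk^l}$ form a progression in $q\NN$. By Theorem \ref{thm:rec} with $N=n+p_c$, one of them satisfies
\[
h(n)=h(n+m)=h(n+m+p_c)=h(n+p_c).
\]
Since $q\mid p_c$ for each $c$, the product of all the $p_c$ is a period of $h$ on $\NN$.
\end{proof}

\section{Triangular maps}\label{sec:tri}

\subsection*{Preliminaries}
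Fix integers $d\geq1$ and $w\geq2$, and write points of $\RR^{d+1}$ as $y=(y_0,\dots,y_d)$. Give $y_i$ the weight $w^i$, and let $\wt F$ be the weighted degree of a real polynomial $F$, with $\wt 0=-\infty$. Let $W$ be the finite-dimensional space of polynomials with $\wt F\leq w^{d+1}$.

For $l\geq1$, let $G_l$ be the set of maps
\[
g(y)=\big(y_0+P_0,\ y_1+P_1(y_0),\ \dots,\ y_d+P_d(y_0,\dots,y_{d-1})\big),\qquad \wt P_i\leq w^i-l.
\]
By the \emph{coefficients} of $g$ we mean those of the $P_i$. Put $G=G_1$, with the topology given by the coefficients; this is a finite-dimensional part of the classical de Jonqui\`eres group. Let $\Gamma\subset G$ consist of the maps with integer coefficients, and let $\Omega\subset G$ be the compact set of maps with coefficients in $[0,1]$. Expanding monomials shows that
\begin{equation}\label{eq:wt}
\wt(F\circ g-F)\leq\wt F-l,\qquad g\in G_l.
\end{equation}
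Hence $G$ is closed under composition, and each $g\in G$ acts unipotently on $W$ by $F\mapsto F\circ g$. Inverses are found by solving for $y_0,\dots,y_d$ in turn. Thus $G$ is a Lie group and $\Gamma$ is a discrete subgroup.

\begin{lemma}\label{lem:reduce}
For each $g\in G$ there is $\gamma\in\Gamma$ with $g\gamma\in\Omega$. If $g$ preserves the coordinate $y_0$, then $\gamma$ can be chosen to preserve it too.
\end{lemma}
\begin{proof}
Let $P_i'$ be obtained from $P_i$ by taking the integer part of each coefficient. Compose $g$ on the right with the map which subtracts $P'_i$ from $y_i$ and fixes the other coordinates. This keeps $P_0,\dots,P_{i-1}$ and replaces $P_i$ with $P_i-P_i'$. Do this successively for $i=0,\dots,d$.
\end{proof}

The next observation takes the place of the Bergelson--Leibman theorem \cite{BL}.

\begin{lemma}\label{lem:rep}
Let $h$ be a generalised polynomial. For suitable $d$ and $w$ there are $H\in W$ and $\Phi\in G$, preserving $y_0$, with the following property. For each $n\in\ZZ$ there is a unique $v(n)\in\ZZ^{d+1}$ with $\Phi(v(n))\in\{n\}\times[0,1)^d$, and $h(n)=H(v(n))$.
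\end{lemma}
\begin{proof}
List the integer parts in a formula for $h$, starting from the innermost ones. This gives polynomials $P_1,\dots,P_d,H$ such that $h(n)=H(v_0,\dots,v_d)$, where
\[
v_0=n,\qquad v_i=-\floor{P_i(v_0,\dots,v_{i-1})}.
\]
Here $v_i$ is the only integer with $v_i+P_i(v_0,\dots,v_{i-1})\in[0,1)$. Take $w$ larger than the ordinary degrees of these polynomials, and let $\Phi$ be given by $P_0=0,P_1,\dots,P_d$.
\end{proof}

\subsection*{Return sequences}

\begin{definition}
A \emph{return sequence} for $g\in G$ is a sequence $\gamma_j=g^{m_j}u_j\in\Gamma$, where $m_j\in\NN$, $m_j\to\infty$, and $u_j$ tends to the identity in $G$.
\end{definition}

The existence of return sequences is a classical property of nilrotations (cf.\ \cite{Parry,Lei05}). We include a proof.

\begin{lemma}\label{lem:return}
For each $g\in G$ there is $q\in\NN$ such that for every progression $J\subset q\NN$ there is a return sequence for $g$ with all $m_j\in J$.
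\end{lemma}
\begin{proof}
Say that a coefficient of $P_i$ has \emph{depth} $l$ if its monomial has weight $w^i-l$. By \eqref{eq:wt}, multiplication by $c\in G_l$ on either side keeps the coefficients of depth less than $l$, and adds the coefficients of $c$ at depth $l$. Hence $G_l$ is a normal subgroup, the coefficients of depth less than $l$ are coordinates on $G/G_l$, and $G_l/G_{l+1}$ is a vector group which is central in $G/G_{l+1}$. The image of $\Gamma$ in $G/G_l$ is the set of integer points, so $X_l=G/G_l\Gamma$ is metrisable, and it is compact by Lemma \ref{lem:reduce}. The fibres of $X_{l+1}\to X_l$ are the orbits of the torus $T=G_l/(G_l\cap\Gamma)G_{l+1}$, whose action commutes with that of $G$.

We show by induction on $l$ that, for some $q$, the identity coset $o\in X_l$ is a limit point of the sequence $(g^{-m}o)_{m\in J}$ for every progression $J\subset q\NN$. This is trivial for the one-point space $X_1$. For $l>w^d$ we have $X_l=G/\Gamma$, and it is the assertion of the lemma.

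Suppose that $q$ works for $X_l$, and let $o$ now be the identity coset in $X_{l+1}$. For a progression $J\subset q\NN$, put
\[
T(J)=\set{\theta\in T}{\theta o\text{ is a limit point of }(g^{-m}o)_{m\in J}}.
\]
This set is closed, and it is nonempty by compactness and the inductive hypothesis. Let $Q$ be the difference of $J$. The limit points of $(g^{-m}o)_{m\in J}$ form a closed set preserved by $g^{-Q}$. If this set contains $\theta o$, it therefore contains $\theta g^{-m}o$ for all $m\in Q\NN$, and so
\[
T(J)\,T(Q\NN)\subset T(J).
\]
Taking $J=Q\NN$, we see that $T(Q\NN)$ is a closed subgroup of $T$. Choose a multiple $q'$ of $q$ for which $T(q'\NN)$ is minimal. If $J\subset q'\NN$ has difference $Q$, then $T(J)\subset T(q'\NN)=T(Q\NN)$. Any $\theta\in T(J)$ now gives $1=\theta\theta^{-1}\in T(J)$, so $q'$ works for $X_{l+1}$.
\end{proof}

The following discreteness argument is familiar from homogeneous dynamics.

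\begin{lemma}\label{lem:rational}
Let $I\subset W$ be a subspace spanned by polynomials with integer coefficients, and let $g\in G$ satisfy $I\circ g\subset I$. If $(\gamma_j)$ is a return sequence for $g$, then $I\circ\gamma_j=I$ for large $j$.
\end{lemma}
\begin{proof}
Assume $I\neq0$, and let $\omega\in\bigwedge^{\dim I}W$ be the exterior product of a basis of $I$ with integer coefficients. Since $g$ acts unipotently on $I$, it fixes $\omega$. Thus
\[
\omega\circ\gamma_j=(\omega\circ g^{m_j})\circ u_j=\omega\circ u_j\to\omega.
\]
The vectors $\omega\circ\gamma_j$ have integer coordinates in the basis of exterior products of monomials, so they equal $\omega$ for large $j$. Finally, $\omega$ determines $I$.
\end{proof}

\section{Self-similar generalised polynomials}\label{sec:main}

We now prove Theorem \ref{thm:rec} in three steps. Put $\phi(n)=Kn+r$, so that $h\circ\phi=h$ on $\NN_0$, and take $\Phi,H,v$ from Lemma \ref{lem:rep}. Let $\cR\subset W$ be the finite set of polynomials
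\[
\Phi(y)_i,\quad \Phi(y)_i-1\quad(1\leq i\leq d),\qquad H(y)-c\quad(c\in h(\NN_0)).
\]
Colour each $y\in\ZZ^{d+1}$ by $\chi(y)=(\sgn R(y))_{R\in\cR}$. The colour records whether $y=v(y_0)$ and, if so, the value of $h$. Thus, for $n,y_0\geq0$,
\begin{equation}\label{eq:colour}
\chi(y)=\chi(v(n))\quad\Longrightarrow\quad h(y_0)=h(n).
\end{equation}

\subsection*{Multiplicative returns}
We begin by replacing $\Phi$ and $\chi$ with a recurrent limit which still describes $h$.

\begin{step}\label{step:limit}
There are a map $\Theta\in G$ of the form $\Theta(y)=(y_0,x(y))$, a colouring $\psi=(\psi_R)_{R\in\cR}$ of $\ZZ^{d+1}$, maps $a_j\colon\ZZ^{d+1}\to\ZZ^{d+1}$ and integers $s_j\to\infty$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{it:sign} Each $\psi_R$ is the pointwise limit of $\sgn R_i$ for some sequence $R_i\in W$.
\item\label{it:rec} For each $y\in\ZZ^{d+1}$ we have $(a_jy)_0=\phi^{s_j}(y_0)$ and $x(a_jy)\to x(y)$, and $\psi(a_jy)=\psi(y)$ for large $j$.
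\item\label{it:value} For each $n\in\NN$ there is $y^{(n)}\in\{n\}\times\ZZ^d$ such that $h(y_0)=h(n)$ whenever $y_0\geq0$ and $\psi(y)=\psi(y^{(n)})$.
\end{enumerate}
\end{step}
\begin{proof}
Let $D(y)=(\phi(y_0),y_1,\dots,y_d)$. Composition with $D$ does not increase weights, so $D^{-t}\Phi D^t\in G$ for $t\geq0$. By Lemma \ref{lem:reduce} there is $\eta_t\in\Gamma$, preserving $y_0$, such that $\Phi_t=D^{-t}\Phi D^t\eta_t$ lies in $\Omega$. Put
\[
A_t=D^t\eta_t=\Phi^{-1}D^t\Phi_t.
\]
The pairs $(\Phi_t,\chi\circ A_t)$ lie in a compact metrisable space, where colourings carry the topology of pointwise convergence. Apply Theorem \ref{thm:Birkhoff} to the shift on sequences of such pairs. We obtain integers $t_i\geq0$ and $s_j\to\infty$ such that the limits
\[
(\Theta_s,\psi^{(s)})=\lim_{i\to\infty}(\Phi_{t_i+s},\chi\circ A_{t_i+s})
\]
exist for all $s\geq0$, and $(\Theta_{s_j},\psi^{(s_j)})\to(\Theta_0,\psi^{(0)})$. Put $\Theta=\Theta_0$ and $\psi=\psi^{(0)}$. Then \ref{it:sign} holds with $R_i=R\circ A_{t_i}$.

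For fixed $s$, the coordinates of the map
\[
A_t^{-1}A_{t+s}=\eta_t^{-1}D^s\eta_{t+s}=\Phi_t^{-1}D^s\Phi_{t+s}
\]
are polynomials in $W$ with integer coefficients. Along $t=t_i$ these maps converge to $B_s=\Theta^{-1}D^s\Theta_s$, so they are eventually equal to $B_s$. Hence $B_s$ maps $\ZZ^{d+1}$ into itself, and $\psi\circ B_s=\psi^{(s)}$. Since also $\Theta B_s=D^s\Theta_s$, property \ref{it:rec} holds with $a_j=B_{s_j}$.

Finally, fix $n\in\NN$. The points $A_t^{-1}v(\phi^t(n))=\eta_t^{-1}D^{-t}v(\phi^t(n))$ belong to $\{n\}\times\ZZ^d$. They also belong to $\Phi_t^{-1}(\{n\}\times[0,1)^d)$, so they are bounded. Hence one point $y^{(n)}$ occurs with $t=t_i$ for infinitely many $i$. Suppose that $y_0\geq0$ and $\psi(y)=\psi(y^{(n)})$. For a large such $i$ and $t=t_i$ we have
\[
\chi(A_ty)=\chi(A_ty^{(n)})=\chi\big(v(\phi^t(n))\big).
\]
By \eqref{eq:colour}, $h(\phi^t(y_0))=h(\phi^t(n))$, which means that $h(y_0)=h(n)$.
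\end{proof}

\subsection*{Additive returns}
Let $\tau(y)=(y_0+1,y_1,\dots,y_d)$ and $g=\Theta^{-1}\tau\Theta\in G$. Thus $g$ adds $1$ to $y_0$ and preserves $x(y)$. If $\gamma_j=g^{m_j}u_j$ is a return sequence for $g$, then
\begin{equation}\label{eq:add}
x(\gamma_jy)=x(u_jy)\to x(y),\qquad (\gamma_jy)_0=y_0+m_j\quad\text{for large }j,
\end{equation}
the latter because $\gamma_j$ adds to $y_0$ an integer of the form $m_j+o(1)$.

Composition with $\Theta$ is a bijection of $W$, so every $F\in W$ can be written as
\begin{equation}\label{eq:expand}
F(y)=\sum_{\nu=0}^{e}y_0^\nu F_\nu(x(y)),
\end{equation}
where the $F_\nu$ are polynomials and each summand lies in $W$. For $y\in\NN\times\ZZ^d$, property \ref{it:rec} and \eqref{eq:add} give
\begin{equation}\label{eq:lead}
\lim_{j\to\infty}\frac{F(a_jy)}{(a_jy)_0^e}=F_e(x(y))=\lim_{j\to\infty}\frac{F(\gamma_jy)}{(\gamma_jy)_0^e}.
\end{equation}
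This compares the signs along the two kinds of returns, provided that $F_e(x(y))\neq0$. We will arrange that by moving $y$.

Let $\cA$ be the monoid of maps generated by the $a_j$. Call $S\subset\cA$ \emph{stable} if it is nonempty and, for each $a\in S$, we have $a_ja\in S$ for large $j$.

\begin{step}\label{step:sign}
Let $n\in\NN$ and $R\in\cR$. Every stable set $S$ has a stable subset $S'$ such that, for each $y\in S'y^{(n)}$ and each return sequence $(\gamma_j)$ for $g$,
\[
\psi_R(\gamma_jy)=\psi_R(y)\qquad\text{for large }j.
\]
\end{step}
\begin{proof}
Put $Y=Sy^{(n)}\subset\NN\times\ZZ^d$. Let $I\subset W$ be the space of polynomials vanishing on $Y$, and let $V\supset Y$ be the set of their common zeros in $\ZZ^{d+1}$. We claim that
\begin{equation}\label{eq:stay}
\text{for each }y\in Y,\text{ both }a_jy\text{ and }\gamma_jy\text{ lie in }V\text{ for large }j.
\end{equation}
For $a_jy$ this follows from stability. Hence, if $F\in I$, then \eqref{eq:lead} shows that $F_e(x(y))=0$ for all $y\in Y$. Removing the top term and repeating, we find that every $F_\nu(x(y))$ vanishes on $Y$. So does $F(gy)=\sum_\nu(y_0+1)^\nu F_\nu(x(y))$, and therefore $I\circ g\subset I$. Moreover, $I$ is defined by linear equations with integer coefficients, since $Y\subset\ZZ^{d+1}$. Lemma \ref{lem:rational} gives $I\circ\gamma_j=I$ for large $j$, which proves \eqref{eq:stay}.

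Take the polynomials $R_i$ from \ref{it:sign}. If $R_i\in I$ for infinitely many $i$, then $\psi_R=0$ on $V$, and $S'=S$ works by \eqref{eq:stay}. Otherwise, fix a norm on $W/I$ and rescale the $R_i$ by positive constants to have norm $1$ there. A subsequence converges in $W/I$ to the class of some $F\in W\setminus I$. Evaluation at a point of $V$ is a linear functional on $W/I$, so
\begin{equation}\label{eq:sign}
\psi_R(z)=\sgn F(z)\qquad\text{whenever }z\in V\text{ and }F(z)\neq0.
\end{equation}
Discarding the summands in \eqref{eq:expand} which belong to $I$, we may assume that $F_e(x(y))$ does not vanish identically on $Y$. The set
\[
S'=\set{a\in S}{F_e\big(x(ay^{(n)})\big)\neq0}
\]
is then nonempty, and it is stable by \ref{it:rec}. For $y\in S'y^{(n)}$ and large $j$, we conclude from \eqref{eq:lead}, \eqref{eq:stay}, \eqref{eq:sign} and \ref{it:rec} that
\[
\psi_R(\gamma_jy)=\sgn F_e(x(y))=\psi_R(a_jy)=\psi_R(y).\qedhere
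\]
\end{proof}

\begin{step}
Theorem \ref{thm:rec} holds with the integer $q$ which Lemma \ref{lem:return} assigns to $g$.
\end{step}
\begin{proof}
Fix $N$ and a progression $J\subset q\NN$. The set
\[
S=\set{a\in\cA}{\psi(ay^{(n)})=\psi(y^{(n)})\text{ for }1\leq n\leq N}
\]
contains the identity and is stable by \ref{it:rec}. Shrink it by Step \ref{step:sign}, once for each pair $(n,R)$ with $1\leq n\leq N$ and $R\in\cR$, and pick $a$ in the resulting set. The map $a$ acts on the coordinate $y_0$ as $\phi^s$ for some $s\geq0$.

By Lemma \ref{lem:return}, there is a return sequence $(\gamma_j)$ with all $m_j$ in the progression $K^sJ$. Fix a large $j$ and write $m_j=K^sm$ with $m\in J$. For $1\leq n\leq N$ we have
\[
\psi(\gamma_jay^{(n)})=\psi(ay^{(n)})=\psi(y^{(n)}),\qquad
(\gamma_jay^{(n)})_0=\phi^s(n)+K^sm=\phi^s(n+m).
\]
Property \ref{it:value} now gives $h(n)=h(\phi^s(n+m))=h(n+m)$.
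\end{proof}

This completes the proofs of Theorems \ref{thm:rec}, \ref{thm:main} and \ref{thm:BK}.

\section{Concluding remarks}

We end by relating the argument to the other results of \cite{BK16}.

\begin{remark}
The characteristic sequence of the powers of $k\geq2$ is automatic and not ultimately periodic, so by Theorem \ref{thm:main} it is not a generalised polynomial. In the dichotomy of \cite[Theorem D]{BK16}, the first alternative therefore holds and the second fails.

Similarly, let $p$ be a real polynomial with an irrational non-constant coefficient, and let $m\geq2$. By Weyl's equidistribution theorem, the generalised polynomial $\floor{p(n)}\bmod m$ is not constant on any progression. Hence it is not automatic, which is the substance of \cite[Theorem A]{BK16}.
\end{remark}

\begin{remark}
Two intermediate results of \cite{BK16} reach beyond automatic sequences: Theorem B there, on weakly periodic sequences, and Theorem 4.1, on shifted finite sums. Our proof bypasses both and does not reprove them.
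\end{remark}

\begin{remark}
The relation $h(Kn+r)=h(n)$ is what allows the limit in Step \ref{step:limit} to retain every value of $h$, and Theorem \ref{thm:rec} fails without it. The characteristic sequence of the Fibonacci numbers is a generalised polynomial \cite[Section 3]{BK16}, and its block $1,1,1$ at $n=1,2,3$ never occurs later.
\end{remark}

\end{document}
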